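\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\font\russ=wncyr10
\def\sha{\hbox{\russ\char88}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Iw}{{\rm Iw}}
\newcommand{\drig}{\mathbb{D}_{\rm rig}^\dagger}
\newcommand{\rgamma}{\mathsf{R}\Gamma}

\begin{document}

\title[On Rubin's formula]{On Rubin's formula for derivatives\\ of Kato's Euler system}
\author{Claude}
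\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the `Generalized Rubin Formula' of Burns, Kurihara and Sano, in every positive rank and for every non-additive reduction type. All cases follow from one identity, obtained by pairing Kato's zeta element with a local universal norm. At a split multiplicative prime we take the cyclotomic uniformizers for this norm. The exceptional zero then comes from the pole of the $p$-adic zeta function, and the $\cL$-invariant is a logarithm of $p$. We also give direct proofs of the same authors' theorems on orders of vanishing and on descent from the Iwasawa Main Conjecture.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $E$ be an elliptic curve over $\QQ$ of Mordell-Weil rank $r>0$, and let $p$ be an odd prime. Rubin \cite{rubin} and Perrin-Riou \cite{PR93} showed, at primes of good reduction, how heights against Kato's zeta element compute the first derivative of the $p$-adic $L$-function of $E$.

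For $r>1$ both sides of their formula vanish. Burns, Kurihara and Sano \cite{BKS} therefore replaced the zeta element by its `Iwasawa-Darmon derivative' $\kappa_\infty$, and related this to the $r$-th derivative. The aim of this article is to simplify the proof of their theorem.

\subsection{The main theorem}

\subsubsection{}
Suppose that the reduction of $E$ at $p$ is not additive. If it is good, let $\alpha$ be a root of $X^2-a_pX+p$ with $\ord_p(\alpha)<1$. If it is multiplicative, let $\alpha:=a_p=\pm1$. Put $\beta:=p/\alpha$.

Let $\cL_{S,p}$ be the $S$-truncated $p$-adic $L$-function and $\cI$ the augmentation ideal. If $\cL_{S,p}$ lies in $\cI^a$, its class in $\cI^a/\cI^{a+1}$ is denoted by $\cL_{S,p}^{(a)}$. The remaining terms below are defined in \S\S\ref{notation}--\ref{sec L}.

\begin{theorem}[{The Generalized Rubin Formula, \cite[Th.~1.8 and 6.2]{BKS}}]\label{main}
Let $x\in E(\QQ)$.
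\begin{itemize}
\item[(i)] For good or non-split multiplicative reduction, $\cL_{S,p}$ lies in $\cI^r$ and
$$\langle x,\kappa_\infty\rangle_p=\Big(1-\frac1\alpha\Big)^{-1}\Big(1-\frac1\beta\Big)\log_\omega(x)\cdot\cL_{S,p}^{(r)}.$$
\item[(ii)] For split multiplicative reduction, with $\cL$-invariant $\cL\in\cI/\cI^2$, the element $\cL_{S,p}$ lies in $\cI^{r+1}$ and
$$\langle x,\kappa_\infty\rangle_p^{\rm Sch}\cdot\cL=\Big(1-\frac1p\Big)\log_\omega(x)\cdot\cL_{S,p}^{(r+1)}.$$
\end{itemize}
\end{theorem}

In \cite{BKS} it is also assumed that $\sha(E/\QQ)[p^\infty]$ is finite and that $H^1(\ZZ_S,T)$ is $\ZZ_p$-free. We shall use neither assumption for this theorem.

\subsubsection{}
Write $h$ for the height that occurs in (i) or (ii). For a suitable norm-compatible system $u=(u_n)_n$ of local classes, a short computation with cocycles gives
\begin{equation}\label{master}
\log_\omega(u_0)\cdot h(x,\kappa_\infty)=\log_\omega(x)\cdot\{u,z\}\quad\text{in }\cI^r/\cI^{r+1},
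\end{equation}
where $z$ is Kato's element and $\{-,-\}$ is the local Tate pairing along the cyclotomic tower. It then remains to choose $u$.

In case (i) we take Perrin-Riou's class, for which $\{u,z\}=\cL_{S,p}$. In case (ii) we take the norms of the numbers $1-\zeta_{p^{n+1}}$. By Leopoldt's formula, $\{u,z\}$ is then a constant times the product of $\cL_{S,p}$ and the $p$-adic zeta function. The pole of the latter gives the extra derivative, its residue gives the factor $1-1/p$, and the logarithm of $u_0=p$ gives the $\cL$-invariant.

\subsubsection{}
The proof in \cite[\S6]{BKS} handles the two cases separately. For (ii) it uses Kobayashi's local units \cite{kobayashi}, which are constructed by Honda theory, a second Coleman map obtained from them by Hilbert's Theorem 90, and Kobayashi's congruence for the valuations that arise. It also uses a specially normalized `Rubin derivative' and a height computation from Venerucci's thesis. None of these is needed here, and this is the principal saving. In case (i) our argument is a shorter arrangement of the known one, with the same input from $p$-adic Hodge theory.

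The cocycle computation behind (\ref{master}) is Nekov\'a\v r's form \cite[Prop.~11.3.15]{nekovar} of Rubin's argument, and we give it in full. Versions for exceptional zeros appear in \cite{buyuk,venerucci,BB}. The link between heights and universal norms goes back to Schneider \cite{schneider}.

The cyclotomic uniformizers have an auxiliary role in \cite{kobayashi}, but we have not found our use of Leopoldt's formula in the literature on this question. Kobayashi mentions unpublished proofs of the exceptional zero formula by Kato, Kurihara and Tsuji, which we have not seen.

\subsection{Two further results}
The other principal theorems of \cite{BKS} also admit short proofs. We give them in \S\ref{sec order} and \S\ref{sec descent}; they play no part in the proof of Theorem \ref{main}.

The `order of vanishing' theorem \cite[Th.~1.3]{BKS} is deduced in loc.\ cit.\ from the equivariant theory of Kolyvagin and Stark systems \cite{BSS}. We derive it directly from the norm relations. The descending induction that we use is due to Darmon \cite{darmon} and was applied to Kato's elements by Ota \cite{ota}. By keeping group ring coefficients we avoid their calculus of higher derivative operators.

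For the descent theorems \cite[Th.~7.3 and 7.6]{BKS} we replace a computation with determinants of complexes (since generalized by Sano \cite{sano}) by the Euler characteristic method of Schneider \cite{schneider} and Perrin-Riou \cite{PR93}.

\subsection{General notation}\label{notation}
We fix embeddings of $\overline\QQ$ into $\mathbb C$ and $\overline\QQ_p$, and put $\zeta_m:=e^{2\pi i/m}$. Let $S$ be a finite set of places containing $\infty$, $p$ and the bad primes of $E$. Let $V:=\QQ_p\otimes T_p(E)$, identified with $V^\ast(1)$ by the Weil pairing, and let $T\subset V$ be the lattice in which Kato's classes take values. Let $\omega$ be a N\'eron differential and $\log_\omega$ its formal logarithm.

Let $\QQ_n$ be the $n$-th layer of the cyclotomic $\ZZ_p$-extension, $k_n$ its completion at $p$, and $G_n:=\Gal(\QQ_n/\QQ)$. Put $\Gamma:=\varprojlim G_n$ and let $\gamma\in\Gamma$ satisfy $\chi_{\rm cyc}(\gamma)=1+p$. We write $\Lambda:=\ZZ_p[[\Gamma]]$, $I:=(\gamma-1)\Lambda$ and
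$$\HH^i_T:=\varprojlim_nH^i(\mathcal O_{\QQ_n,S},T),\qquad \HH^i:=\QQ_p\otimes\HH^i_T.$$
The image at level $n$ of an Iwasawa cohomology class $y$ is denoted by $y_n$.

Put $L:=\QQ_p(\alpha)$; we extend scalars to $L$ without comment. Let $\cH$ be the ring of series $\sum c_j(\gamma-1)^j$ over $L$ that converge on the open unit disc, $\cI:=(\gamma-1)\cH$, and $\cH_1$ the $\Lambda$-submodule on which $|c_j|_p/j\to0$. An element of $\cH_1$ is determined by its values at the characters $\chi$ of $\Gamma$ of finite order. We regard these also as Dirichlet characters, with Gauss sums $\tau(\chi)$.

\section{The derivative of Kato's element}

\subsection{Review of Kato's results}
Let $z\in\HH^1$ be Kato's $S$-truncated zeta element, with the auxiliary factor depending on his integers $c$ and $d$ removed, and let $\Omega$ be the corresponding real period of $\omega$. These are $z_\infty$ and $\Omega_\xi$ in \cite{BKS}.

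\begin{theorem}[{Kato \cite[Th.~12.4 and 12.5]{kato}}]\label{kato}\
\begin{itemize}
\item[(a)] For each character $\chi$ of $G_n$ one has $\sum_{\sigma\in G_n}\chi(\sigma)\,\sigma\exp^\ast_\omega(z_n)=L_S(E,\chi,1)/\Omega$.
\item[(b)] Over $\Lambda[1/p]$, the module $\HH^1$ is free of rank one and $\HH^2$ is torsion. At the prime $I$, the length of $\HH^2$ is at most that of $\HH^1/\langle z\rangle$.
\end{itemize}
\end{theorem}

Kato works over $\ZZ[1/p]$ and allows a local error term. Neither point matters at $I$, because $H^2(\QQ_\ell,V)=0$ for every prime $\ell$.

\subsection{The construction of $\kappa_\infty$}

\begin{lemma}\label{divide}
One has $H^1(\ZZ_S,V)=H^1_f(\QQ,V)$, and $z=(\gamma-1)^{r-1}w$ for a unique $w\in\HH^1$.
\end{lemma}

\begin{proof}
For $\ell\ne p$ the complex $\rgamma(\QQ_\ell,V)$ is acyclic. By global reciprocity the image of $H^1(\ZZ_S,V)$ in the plane $H^1(\QQ_p,V)$ is therefore isotropic. As $r>0$, it contains the line $H^1_f(\QQ_p,V)$, and so equals it. This proves the first claim.

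The global Euler characteristic formula gives $\dim H^2(\ZZ_S,V)=\dim H^1(\ZZ_S,V)-1\ge r-1$. Since $H^2(\ZZ_S,V)=\HH^2/I\HH^2$, the second claim follows from Theorem \ref{kato}(b).
\end{proof}

\begin{definition}[{cf.\ \cite[\S4.2]{BKS}}]
The Iwasawa-Darmon derivative of $z$ is
$$\kappa_\infty:=w_0\otimes(\gamma-1)^{r-1}\in H^1_f(\QQ,V)\otimes I^{r-1}/I^r.$$
For a pairing $h$ with values in $\cI/\cI^2$ we put $h(x,\kappa_\infty):=h(x,w_0)(\gamma-1)^{r-1}\in\cI^r/\cI^{r+1}$.
\end{definition}

\section{Heights and universal norms}

\subsection{Review of the height pairing}
We recall the construction of Nekov\'a\v r \cite[\S11]{nekovar} and Benois \cite{benois}, which is the one adopted in \cite[\S5]{BKS}.

\subsubsection{}
For good ordinary or multiplicative reduction, let $V^+$ be the $G_{\QQ_p}$-stable line in $V$ with unramified quotient $V^-$. For supersingular reduction, let $V^+$ be the saturated $(\varphi,\Gamma)$-submodule of $\drig(V)$ attached to the line $D_{\rm crys}(V)^{\varphi=1/\beta}$, and let $V^-$ be the quotient. In each case $V^+$ is isotropic.

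We write $(-,-)$ for local cup product pairings. For $a\in H^1_f(k_n,V)$ and $b\in H^1(k_n,V)$ one has
\begin{equation}\label{tate}
(a,b)={\rm Tr}_{k_n/\QQ_p}\big(\log_\omega(a)\exp^\ast_\omega(b)\big).
\end{equation}
Let $H^1_\Iw(-)$ denote Iwasawa cohomology along $(k_n)_n$, with scalars extended to $\cH$. The formula
$$\{u,y\}:=\varprojlim_n\sum_{\sigma\in G_n}(\sigma u_n,y_n)\,\sigma$$
on norm-compatible systems extends to an $\cH$-valued pairing on $H^1_\Iw(V)$. It is linear in $y$, and semilinear in $u$ for $\gamma\mapsto\gamma^{-1}$.

\subsubsection{}
Put $A:=\cH/\cI^2=L[\eps]$, where $\eps:=\gamma-1$, and let $G_\QQ$ act on $A$ through the inverse of $G_\QQ\to\Gamma$. The primes $\ell\neq p$ contribute acyclic complexes, so the Selmer complex $\widetilde C$ of $V\otimes A$ is the mapping fibre of
$$C:=\rgamma(\ZZ_S,V\otimes A)\to C^-:=\rgamma(\QQ_p,V^-\otimes A).$$
We represent this triangle by an exact sequence $0\to\widetilde C\to C\to C^-\to0$ of bounded above complexes of free $A$-modules, with differentials $\partial$. Modulo $\eps$ it gives the corresponding triangle for $V$. Put $\widetilde H^i:=H^i(\widetilde C/\eps)$, and let $\delta:H^i(\QQ_p,V^-)\to\widetilde H^{i+1}$ be the connecting map.

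Since $H^0(\QQ_p,V)=0$, an element of $\widetilde H^1$ is a pair $\tilde x=(x,x^+)$ of classes $x\in H^1(\ZZ_S,V)$ and $x^+\in H^1(\QQ_p,V^+)$ with the same image in $H^1(\QQ_p,V)$. Global duality gives a pairing $[-,-]:\widetilde H^1\times\widetilde H^2\to L$. As in \cite[\S6.4]{BKS}, its compatibility with local duality reads
\begin{equation}\label{dual}
[\tilde x,\delta(d)]=(x^+,d)\qquad(d\in H^1(\QQ_p,V^-)).
\end{equation}

The Bockstein map $\mathsf b:\widetilde H^1\to\widetilde H^2$ sends the class of $a$ modulo $\eps$ to that of $\eps^{-1}\partial a$. The height pairing is defined by
$$\langle\tilde x,\tilde y\rangle:=-[\tilde x,\mathsf b(\tilde y)]\cdot\eps\in\cI/\cI^2 .$$
Unless the reduction is split multiplicative, $H^0(\QQ_p,V^-)$ vanishes. Each $x$ then has a unique lift $x^\natural\in\widetilde H^1$, and one sets $\langle x,y\rangle_p:=\langle x^\natural,y^\natural\rangle$.

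\subsubsection{}
Suppose that the reduction is split multiplicative, with Tate period $q$. Then $V^+=\QQ_p(1)$, the space $H^1(\QQ_p,V^+)$ is $\QQ_p\widehat\otimes\QQ_p^\times$, and two lifts of $x$ differ by a multiple of $\tilde q:=(0,q)$. One defines $\langle x,y\rangle_p$ by means of the lifts $x^\natural$ with $\ord_p(x^+)=0$.

Let $\log_p$ be the logarithm with $\log_p(p)=0$; one has $\log_p(q)\ne0$ by \cite{BDGP}. The logarithm of the Tate curve is
$$\log_q:=\log_p-\frac{\log_p(q)}{\ord_p(q)}\ord_p.$$
In this paragraph we identify $\cI/\cI^2$ with $\QQ_p$ by $\eps\mapsto\log_p(1+p)$. Schneider's height is then
\begin{equation}\label{sch}
\langle x,y\rangle_p^{\rm Sch}:=\langle x,y\rangle_p-\frac{\log_q(x)\log_q(y)}{\log_p(q)}.
\end{equation}

The pairing $\langle-,-\rangle$ is symmetric \cite[Cor.~11.2.2]{nekovar}, and $\langle\tilde y,\tilde q\rangle=\log_p(y^+)$. Indeed, up to sign, $\tilde q$ is $\delta(1)$ for $1\in H^0(\QQ_p,V^-)$, and the Bockstein of $1$ is $\log_p\chi_{\rm cyc}$. So (\ref{dual}) and local class field theory give the value $\pm\log_p(y^+)$. The sign changes with that of the Weil pairing, and is $+$ in the normalization for which (\ref{sch}) is stated (see \cite[\S11.4]{nekovar} and \cite[\S4]{venerucci}).

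The lift of $x$ with $\log_p(x^+)=0$ is $x^\natural-(\log_q(x)/\log_p(q))\,\tilde q$. Hence
\begin{equation}\label{sch2}
\langle x,y\rangle_p^{\rm Sch}=\langle\tilde x,y^\natural\rangle\quad\text{whenever }\log_p(x^+)=0.
\end{equation}

\begin{remark}
In \cite{BKS} the logarithms $\log_q$ and $\log_\omega$ are identified, and (\ref{sch}) is written with the latter. In general $\log_\omega=c_\omega\log_q$ for a constant $c_\omega\neq 0$. We keep this constant; it will cancel.
\end{remark}

\subsection{The basic identity}
Let $h$ be $\langle-,-\rangle_p^{\rm Sch}$ for split multiplicative reduction, and $\langle-,-\rangle_p$ otherwise.

\begin{proposition}\label{key}
Let $u\in H^1_\Iw(V^+)$ be such that $u_0$ maps to a non-zero element of $H^1_f(\QQ_p,V)$. For split multiplicative reduction assume also that $\log_p(u_0)=0$. Then $\{u,z\}$ lies in $\cI^r$, and (\ref{master}) holds for all $x\in H^1_f(\QQ,V)$.
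\end{proposition}

\begin{proof}
Put $\lambda:=\log_\omega(x)/\log_\omega(u_0)$. Then $\tilde x:=(x,\lambda u_0)$ lies in $\widetilde H^1$. By uniqueness of lifts, or by (\ref{sch2}), we have $h(x,w_0)=\langle\tilde x,w_0^\natural\rangle$.

Choose $a\in\widetilde C^1$ whose reduction modulo $\eps$ represents $w_0^\natural$. After a change by a coboundary, the image of $w$ in $H^1(C)$ is represented by a cocycle $a+\eps b$. Its image in $C^-$ is $\eps b^-$, where $b^-$ is the image of $b$. Thus $b^-$ modulo $\eps$ defines a class $d\in H^1(\QQ_p,V^-)$. The relation $\partial a=-\eps\,\partial b$ says that $\mathsf b(w_0^\natural)=-\delta(d)$, and so (\ref{dual}) gives
$$h(x,w_0)=\lambda\cdot(u_0,d)\cdot\eps.$$

By Shapiro's lemma, $\{u,w\}$ modulo $\cI^2$ is the $A$-valued cup product of $u$ and $w$. As $V^+$ is isotropic, we may compute it after replacing $w$ by $\eps b^-$, and the result is $(u_0,d)\eps$. Hence $\{u,w\}\in\cI$ and $h(x,w_0)=\lambda\{u,w\}$ in $\cI/\cI^2$. Now multiply by $(\gamma-1)^{r-1}$.
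\end{proof}

\section{The proof of Theorem \ref{main}}

\subsection{Review of the interpolation formula}\label{sec L}
The $p$-adic $L$-function of \cite{MTT} is the element $\cL_{S,p}$ of $\cH_1$ such that $\chi(\cL_{S,p})=e(\chi)L_S(E,\chi^{-1},1)/\Omega$ for all $\chi$, where
$$e(1):=\Big(1-\frac1\alpha\Big)\Big(1-\frac1\beta\Big)^{-1},\qquad e(\chi):=\frac{\tau(\chi)}{\alpha^{m}}\ \text{ for $\chi$ of conductor $p^m>1$}.$$
The $\cL$-invariant in Theorem \ref{main}(ii) is
$$\cL:=\frac{1-{\rm rec}_p(q)}{\ord_p(q)}=\frac{\log_p(q)}{\ord_p(q)}\cdot\frac{\gamma-1}{\log_p(1+p)}\in\cI/\cI^2,$$
where ${\rm rec}_p:\QQ_p^\times\to\Gamma$ is the reciprocity map.

If $u_n$ lies in $H^1_f(k_n,V)$ and $\chi$ is a character of $G_n$, then (\ref{tate}) and Theorem \ref{kato}(a) give
\begin{equation}\label{eval}
\chi(\{u,z\})=\Big(\sum_{\sigma\in G_n}\chi(\sigma)\,\sigma\log_\omega(u_n)\Big)\frac{L_S(E,\chi^{-1},1)}{\Omega}.
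\end{equation}

\subsection{Proof of Theorem \ref{main}(i)}
Here $\alpha\ne1$. Let $U$ be $V$ for supersingular reduction and $V^+$ otherwise. Then $U$ is crystalline with Hodge-Tate weights in $\{0,1\}$, and has no invariants over $\QQ_p(\mu_{p^\infty})$. Take $v\in D_{\rm crys}(U)$ with $\varphi v=\beta^{-1}v$ and $\log_\omega(\exp v)=1$.

We need Perrin-Riou's exponential map, which underlies the Coleman map used in \cite{BKS}, in the explicit form found by Berger. Put $t:=\log(1+Y)$.

\begin{theorem}[{\cite[\S3.2]{PR94}, \cite[Th.~II.3 and II.13]{berger}; cf.\ \cite[Th.~16.4]{kato}}]\label{PR}
Let $\Phi\in L[[Y]]$ converge on the open unit disc and satisfy $\Phi(Y)-\beta^{-1}\Phi((1+Y)^p-1)=1+Y$. Then $t(1+Y)\Phi'(Y)\otimes v$ lies in $\drig(U)^{\psi=1}$. The Iwasawa class that it defines has image $\exp(\alpha^{-m}\Phi(\zeta_{p^m}-1)v)$ over $\QQ_p(\mu_{p^m})$ for each $m\ge1$. Since $\ord_p(\alpha)<1$, its corestriction $u\in H^1_\Iw(U)$ has coefficients in $\cH_1$.
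\end{theorem}

A suitable series is
$$\Phi:=\frac{\beta}{\beta-1}+\frac{t}{1-\alpha}+\sum_{j\ge0}\beta^{-j}\big((1+Y)^{p^j}-1-p^jt\big);$$
it converges because the $j$-th bracket is $O(p^{2j})$ on each closed subdisc. The element in Theorem \ref{PR} is a multiple of $v$, so it lies in the submodule defined by $V^+$. Thus $u$ comes from $H^1_\Iw(V^+)$.

The number $\Phi(\zeta_{p^m}-1)$ differs from $\zeta_{p^m}$ by an element of $L\otimes\QQ_p(\mu_{p^{m-1}})$. For $\chi$ of conductor $p^m=p^{n+1}>1$, the sum in (\ref{eval}) is therefore $\tau(\chi)/\alpha^m$. For $\chi=1$ it is
$$\log_\omega(u_0)=\frac1\alpha{\rm Tr}_{\QQ_p(\mu_p)/\QQ_p}\Big(\frac{\beta}{\beta-1}+\zeta_p-1\Big)=\frac{p-\beta}{\alpha(\beta-1)}=e(1)\neq0.$$
So the elements $\{u,z\}$ and $\cL_{S,p}$ of $\cH_1$ agree at every $\chi$, and are equal. Proposition \ref{key} now gives claim (i).\qed

\subsection{Proof of Theorem \ref{main}(ii)}
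We use three classical facts on the Kubota-Leopoldt functions $L_p(s,\chi)$, for characters $\chi$ of $\Gamma$ \cite[Th.~5.18, 7.10 and 5.11]{washington}.
\begin{itemize}
\item[(a)] (Leopoldt) If $\chi$ has conductor $p^m>1$, then
$$\sum_{a\in(\ZZ/p^m)^\times}\chi(a)\log_p(1-\zeta_{p^m}^a)=-\tau(\chi)L_p(1,\chi^{-1}).$$
\item[(b)] (Iwasawa) There is $g\in\Lambda$ whose value at $\gamma\mapsto\chi(\gamma)(1+p)^s$ is $(\chi(\gamma)(1+p)^s-1)L_p(1+s,\chi^{-1})$, for all $\chi$ and $s\in\ZZ_p$ with $(\chi,s)\ne(1,0)$.
\item[(c)] The function $L_p(s,1)$ has residue $1-1/p$ at $s=1$. Hence $g\equiv(1-1/p)\log_p(1+p)$ modulo $I$.
\end{itemize}

Let $u_n\in k_n^\times$ be the norm of $1-\zeta_{p^{n+1}}$. By Kummer theory these elements define a class $u$ in $H^1_\Iw(\QQ_p(1))=H^1_\Iw(V^+)$. The image of $u_n$ in $H^1(k_n,V)$ is the class of the corresponding point of $E(k_n)=k_n^\times/q^{\ZZ}$. Since $u_0=p$, we have
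$$\log_p(u_0)=0,\qquad\log_\omega(u_0)=-c_\omega\frac{\log_p(q)}{\ord_p(q)}\neq0,$$
and Proposition \ref{key} applies.

Let $\chi$ have conductor $p^{n+1}>1$. The conjugates of $u_n$ all have the same valuation, so by (a) the sum in (\ref{eval}) is $-c_\omega\tau(\chi)L_p(1,\chi^{-1})$. By (b), the two sides of
$$(\gamma-1)\{u,z\}=-c_\omega\,g\,\cL_{S,p}$$
therefore agree at every $\chi\ne1$. Both vanish at $\chi=1$ and both lie in $\cH_1$, so they are equal.

As $\{u,z\}\in\cI^r$ and $g\notin I$, it follows that $\cL_{S,p}\in\cI^{r+1}$. Multiplying (\ref{master}) by $\gamma-1$ and using (c), we find
$$-c_\omega\frac{\log_p(q)}{\ord_p(q)}(\gamma-1)\,\langle x,\kappa_\infty\rangle_p^{\rm Sch}=-c_\omega\Big(1-\frac1p\Big)\log_p(1+p)\log_\omega(x)\,\cL_{S,p}^{(r+1)}.$$
Division by $-c_\omega\log_p(1+p)$ gives claim (ii), and Theorem \ref{main} is proved.\qed

\section{The order of vanishing at finite level}\label{sec order}

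From now on the reduction at $p$ is arbitrary. Let $F/\QQ$ be a finite abelian extension unramified outside $S$, with group $G$, and let $I_F$ be the augmentation ideal of $\ZZ_p[G]$. Let $z_F\in H^1(\mathcal O_{F,S},T)$ be Kato's integral, $(c,d)$-modified, zeta element. The following is \cite[Th.~1.3]{BKS}, without its hypothesis on Tate-Shafarevich groups.

\begin{theorem}\label{order}
Assume that $p>3$, that the image of $G_\QQ$ in ${\rm Aut}(T_p(E))$ contains ${\rm SL}_2(\ZZ_p)$, and that $E(\QQ_\ell)[p]=0$ for all primes $\ell\in S$. Then $\sum_{\sigma\in G}\sigma z_F\otimes\sigma^{-1}$ lies in $H^1(\mathcal O_{F,S},T)\otimes I_F^{r-1}$.
\end{theorem}

\subsection{The norm relations}
We may take $T=T_p(E)$. Fix a power $M>1$ of $p$ and put $W:=E[M]$. As ${\rm SL}_2(\ZZ_p)$ is perfect, $G_{\QQ^{\rm ab}}$ contains elements $\iota$ and $\tau$ that act on $T$ as $-1$ and $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

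Call a prime $\ell\nmid cd$ outside $S$ \emph{admissible} if some Frobenius at $\ell$ acts on $W$ as $\tau$. Then $\ell\equiv1$ and $a_\ell\equiv2$ modulo $M$, and $E(\QQ_\ell)/M\simeq\ZZ/M$. For a product $n$ of $\nu(n)$ distinct admissible primes put
$$R_n:=(\ZZ/M)[G][\eps_\ell:\ell\mid n]/(\eps_\ell^2:\ell\mid n),$$
and let $J$ be the ideal generated by $I_F$ and the $\eps_\ell$. Sending a generator $\sigma_\ell$ of $\Gal(\QQ(\mu_\ell)/\QQ)$ to $1+\eps_\ell$ gives a character $\Gal(F(\mu_n)/\QQ)\to R_n^\times$. We let $G_\QQ$ act on finite $R_n$-modules $B$ through its inverse. Since $\iota$ acts on $W\otimes B$ as $-1$, the functor $B\mapsto H^1(\ZZ_\Sigma,W\otimes B)$ is left exact for any finite set $\Sigma$ containing $S$ and the primes dividing $n$.

By Shapiro's lemma, Kato's elements over the fields $F(\mu_n)\QQ_m$ give a class $\hat z(n)$ with coefficients in $W\otimes R_n[[\Gamma]]$, unramified outside $S$ and $n$. Let $z(n)$ be its image under $\Gamma\to1$. Modulo $M$, the norm relation \cite[Prop.~8.12]{kato} reads
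\begin{equation}\label{norm}
\hat z(n\ell)|_{\eps_\ell=0}=(1-{\rm Fr}_\ell^{-1})^2\,\hat z(n).
\end{equation}
The map $R_n/J^{\nu(n)}\to\bigoplus_{\ell\mid n}R_{n/\ell}/J^{\nu(n)}$ is injective, as one sees on each monomial in the $\eps_\ell$. By left exactness, (\ref{norm}) and induction on $\nu(n)$ we obtain
\begin{equation}\label{base}
z(n)\equiv0\pmod{J^{\nu(n)}}.
\end{equation}

The next lemma is Kolyvagin's local relation (cf.\ \cite[Th.~4.5.4]{ES}).

\begin{lemma}\label{local}
Let $\ell\nmid n$ be admissible and split completely in $F(\mu_n)$. Let $\phi$ be a Frobenius at $\ell$ that acts on $W$ as $\tau$, and $\rho$ an element of the corresponding inertia group that lifts $\sigma_\ell$. Then $z(n\ell)=\eps_\ell k$ for a class $k$ with coefficients in $W\otimes R_n$, and $k(\rho)=(\tau-1)\,z(n)(\phi)$.
\end{lemma}

\begin{proof}
We may assume that $\phi$ fixes $\mu_\ell$. It acts on $W\otimes R_n[[\Gamma]]$ as $\tau\eta$ with $1\ne\eta\in\Gamma$, and $\rho$ acts on $W\otimes R_{n\ell}[[\Gamma]]$ as $1-\eps_\ell$. Put $P:=(1-\eta)^2$. If $f$ is a cocycle for $\hat z(n)$, then by (\ref{norm}) there is a cocycle $Pf+\eps_\ell f'$ for $\hat z(n\ell)$. It is trivial on wild inertia at $\ell$, and $f(\rho)=0$. Evaluating it on the tame relation $\phi\rho=\rho^\ell\phi$ gives
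$$(1-\phi)f'(\rho)=Pf(\phi).$$
Since $(\phi-\eta)^2=0$, we have $P=(1-\phi)(1+\phi-2\eta)$. As $P$ is injective on $W\otimes R_n[[\Gamma]]$, so is $1-\phi$. Hence $f'(\rho)=(1+\phi-2\eta)f(\phi)$. Now apply $\Gamma\to1$, which kills $P$, and let $k$ be the image of $f'$.
\end{proof}

\subsection{The proof of Theorem \ref{order}}
Put $a:=r-1$. We show that $z(n)\equiv0$ modulo $J^a$ whenever $\nu(n)\le a$, by descending induction on $\nu(n)$. The case $\nu(n)=a$ is (\ref{base}). Let $\nu(n)<a$, and suppose that the reduction $\bar z$ of $z(n)$ modulo $J^a$ is non-zero.

The sum of the groups $E(\QQ_\ell)/M$, over the primes that lie in $S$ or divide $n$, is isomorphic to $(\ZZ/M)^{1+\nu(n)}$. As $1+\nu(n)<r$, there is a class $s\in E(\QQ)/M\subset H^1(\ZZ_S,W)$ that is trivial at these primes and non-zero modulo $p$.

Put $K:=F(\mu_n,W)$. Since $\iota$ is central in $\Gal(K/\QQ)$, both $\bar z$ and $s$ modulo $p$ restrict to non-zero homomorphisms on $G_K$. Their images are Galois stable, and the conjugates of $\tau$ generate ${\rm SL}_2(\ZZ/M)$, so neither image is killed by $\tau-1$. Each of the conditions
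$$(\tau-1)\,\bar z(\tau\sigma)=0,\qquad(\tau-1)\,s(\tau\sigma)\equiv0\pmod p$$
on $\sigma\in G_K$ thus holds on at most one coset of a subgroup of index at least $p$. So both fail for some $\sigma$. By Chebotarev's theorem there are $\ell$ and $\phi$ as in Lemma \ref{local} for which both fail with $\phi$ in place of $\tau\sigma$.

By induction $z(n\ell)=\eps_\ell k$ vanishes modulo $J^a$. The map $\eps_\ell:R_n/J^{a-1}\to R_{n\ell}/J^a$ is injective, so by left exactness $k$ comes from $W\otimes J^{a-1}$. Let $\bar k$ be its image with coefficients in $W\otimes J^{a-1}/J^a$. Galois acts trivially on $J^{a-1}/J^a$, so the local invariants of $s\cup\bar k$ sum to zero.

These invariants vanish at $S$ and $n$, where $s$ is trivial, and at all other primes except $\ell$, where both classes are unramified. Up to a unit, the invariant at $\ell$ is the Weil pairing of $s(\phi)$ with $\bar k(\rho)=(\tau-1)\bar z(\phi)\neq 0$. This is non-zero because $s(\phi)$ generates $W/(\tau-1)W$. The contradiction completes the induction.

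Finally, the restriction of $z(1)$ to $F$ is the image of $\sum_\sigma\sigma z_F\otimes\sigma^{-1}$. For $B=R_1/J^a$ the map $H^1(\mathcal O_{F,S},T)\otimes B\to H^1(\mathcal O_{F,S},T\otimes B)$ is injective, since $B$ is a sum of cyclic groups. Our element therefore vanishes modulo $(M,I_F^a)$ for every $M$, and hence modulo $I_F^a$.\qed

\section{Descent from the Iwasawa Main Conjecture}\label{sec descent}

As in \cite[\S7]{BKS}, we now assume that $\sha(E/\QQ)[p^\infty]$ is finite and that $H^1(\ZZ_S,T)$ is $\ZZ_p$-free, and $\Omega$ is the period of $\omega$ over a generator of $T^\ast(1)^+$. Put $H^i:=H^i(\ZZ_S,T)$.

\subsection{Review of the Bockstein regulator}
Let $\mathsf b:H^1(\ZZ_S,V)\to H^2(\ZZ_S,V)\otimes I/I^2$ be the cyclotomic Bockstein map; its sign will not matter. On the line
$$\Delta:={\bigwedge}^rH^1(\ZZ_S,V)\otimes\Big({\bigwedge}^{r-1}H^2(\ZZ_S,V)\Big)^\ast$$
one defines a map to $H^1(\ZZ_S,V)\otimes I^{r-1}/I^r$ by
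$${\rm Boc}(y_1\wedge\dots\wedge y_r\otimes\mu):=\sum_i(-1)^{i+1}y_i\otimes\mu\Big({\bigwedge}_{j\ne i}\mathsf b(y_j)\Big).$$

Duality identifies $H^2(\ZZ_S,V)$ with $(\QQ_p\otimes E(\QQ))^\ast/\langle\log_\omega\rangle$. Let $x_1,\dots,x_r$ be a basis of $E(\QQ)$ modulo torsion, and define $\mu_0$ by $\log_\omega\wedge\,\xi=\mu_0(\xi)\,x_1^\ast\wedge\dots\wedge x_r^\ast$. Put $e:=x_1\wedge\dots\wedge x_r\otimes\mu_0$. The Bockstein regulator of \cite[\S4.3]{BKS} is $R_\omega^{\rm Boc}:={\rm Boc}(e)$.

Let $\Omega^+$ be the real N\'eron period, $R_\infty$ the N\'eron-Tate regulator and ${\rm Tam}(E)$ the product of the Tamagawa numbers. Writing $L^\ast$ for leading terms, put
$$c_E:=\frac{\Omega^+}{\Omega}\cdot\frac{L_S^\ast(E,1)}{L^\ast(E,1)}\cdot\frac{\#\sha(E/\QQ)[p^\infty]\cdot{\rm Tam}(E)}{\#E(\QQ)_{\rm tors}^2}\in\QQ^\times.$$
Like \cite{BKS}, we quote the standard computation \cite{kings} that identifies the Tamagawa Number Conjecture for $E$ with the Birch and Swinnerton-Dyer Formula. It is the unconditional equality of lattices
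\begin{equation}\label{lattice}
\ZZ_p\cdot c_E\,e=\#H^2_{\rm tors}\cdot{\bigwedge}^rH^1\otimes\Big({\bigwedge}^{r-1}(H^2/H^2_{\rm tors})\Big)^\ast\quad\text{in }\Delta.
\end{equation}

\subsection{The descent theorem}
We write $\sim$ for equality up to a factor in $\ZZ_p^\times$.

\begin{theorem}[{\cite[Th.~7.3 and 7.6]{BKS}}]
The Iwasawa Main Conjecture $\Lambda z={\rm char}_\Lambda(\HH^2_T)\cdot\HH^1_T$ implies that $\kappa_\infty\sim c_ER_\omega^{\rm Boc}$. Suppose in addition that $R_\omega^{\rm Boc}\ne0$ and that the Generalized Perrin-Riou Conjecture $\kappa_\infty=L_S^\ast(E,1)(\Omega R_\infty)^{-1}R_\omega^{\rm Boc}$ holds. Then
$$\frac{L^\ast(E,1)}{\Omega^+R_\infty}\sim\frac{\#\sha(E/\QQ)[p^\infty]\cdot{\rm Tam}(E)}{\#E(\QQ)_{\rm tors}^2}.$$
\end{theorem}

\begin{proof}
The second claim follows from the first on cancelling $R_\omega^{\rm Boc}$. For the first, put $X:=\gamma-1$. We have $H^2=\HH^2_T/X$ and an exact sequence
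$$0\to\HH^1_T/X\to H^1\to\HH^2_T[X]\to0.$$
Up to sign, $\mathsf b$ is induced by the last map followed by the natural map $\theta:\HH^2_T[X]\to\HH^2_T/X$.

Since $H^1$ is free, Theorem \ref{kato}(b) and Nakayama's lemma show that $\HH^1_T$ is free on one generator $b$. Choose a basis $y_1,\dots,y_r$ of $H^1$ with $b_0=p^my_1$. Then $\mathsf b(y_1)=0$, and $\HH^2_T[X]\simeq\ZZ/p^m\oplus\ZZ_p^{r-1}$. Let $D$ be the determinant of $\theta(y_2),\dots,\theta(y_r)$ in a basis of $H^2/H^2_{\rm tors}$. Applying ${\rm Boc}$ to (\ref{lattice}) gives
$$c_ER_\omega^{\rm Boc}\sim\#H^2_{\rm tors}\cdot D\cdot y_1\otimes X^{r-1}.$$

As $\HH^2_T/X$ has rank $r-1$, a characteristic series of $\HH^2_T$ has the form $X^{r-1}f(X)$. The Euler characteristic formula for torsion $\Lambda$-modules says that $f(0)\sim\#{\rm coker}(\theta)/\#\ker(\theta)$ if ${\rm coker}(\theta)$ is finite, and that $f(0)=0$ otherwise. (By the structure theorem it is enough to check this for finite modules and for quotients of $\Lambda$ by a power of a prime element.) In both cases $f(0)\sim p^{-m}\cdot\#H^2_{\rm tors}\cdot D$.

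By the Main Conjecture we may choose $f$ so that $z=X^{r-1}f(X)b$. Then $\kappa_\infty=f(0)p^my_1\otimes X^{r-1}\sim c_ER_\omega^{\rm Boc}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDGP} K. Barr\'e-Sirieix, G. Diaz, F. Gramain and G. Philibert, Une preuve de la conjecture de Mahler-Manin, Invent. Math. 124 (1996).

\bibitem{benois} D. Benois, $p$-adic heights and $p$-adic Hodge theory, M\'em. Soc. Math. Fr. 167 (2021); arXiv:1412.7305.

\bibitem{BB} D. Benois and K. B\"uy\"ukboduk, On the exceptional zeros of $p$-non-ordinary $p$-adic $L$-functions and a conjecture of Perrin-Riou, arXiv:1510.01915.

\bibitem{berger} L. Berger, Bloch and Kato's exponential map: three explicit formulas, Doc. Math., Extra Vol. Kato (2003).

\bibitem{BKS} D. Burns, M. Kurihara and T. Sano, On derivatives of Kato's Euler system for elliptic curves, arXiv:1910.07404.

\bibitem{BSS} D. Burns, R. Sakamoto and T. Sano, On the theory of higher rank Euler, Kolyvagin and Stark systems, II and III, preprints (2018, 2019).

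\bibitem{buyuk} K. B\"uy\"ukboduk, On Nekov\'a\v r's heights, exceptional zeros and a conjecture of Mazur-Tate-Teitelbaum, arXiv:1405.2643.

\bibitem{darmon} H. Darmon, A refined conjecture of Mazur-Tate type for Heegner points, Invent. Math. 110 (1992).

\bibitem{kato} K. Kato, $p$-adic Hodge theory and values of zeta functions of modular forms, Ast\'erisque 295 (2004).

\bibitem{kings} G. Kings, The equivariant Tamagawa number conjecture and the Birch-Swinnerton-Dyer conjecture, in: Arithmetic of $L$-functions, IAS/Park City Math. Ser. 18 (2011).

\bibitem{kobayashi} S. Kobayashi, An elementary proof of the Mazur-Tate-Teitelbaum conjecture for elliptic curves, Doc. Math., Extra Vol. Coates (2006).

\bibitem{MTT} B. Mazur, J. Tate and J. Teitelbaum, On $p$-adic analogues of the conjectures of Birch and Swinnerton-Dyer, Invent. Math. 84 (1986).

\bibitem{nekovar} J. Nekov\'a\v r, Selmer complexes, Ast\'erisque 310 (2006).

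\bibitem{ota} K. Ota, Kato's Euler system and the Mazur-Tate refined conjecture of BSD type, Amer. J. Math. 140 (2018).

\bibitem{PR93} B. Perrin-Riou, Fonctions $L$ $p$-adiques d'une courbe elliptique et points rationnels, Ann. Inst. Fourier 43 (1993).

\bibitem{PR94} B. Perrin-Riou, Th\'eorie d'Iwasawa des repr\'esentations $p$-adiques sur un corps local, Invent. Math. 115 (1994).

\bibitem{rubin} K. Rubin, Abelian varieties, $p$-adic heights and derivatives, in: Algebra and number theory (Essen, 1992), de Gruyter, 1994.

\bibitem{ES} K. Rubin, Euler systems, Ann. of Math. Stud. 147, Princeton Univ. Press, 2000.

\bibitem{sano} T. Sano, Derived Bockstein regulators and anticyclotomic $p$-adic Birch and Swinnerton-Dyer conjectures, arXiv:2308.08875.

\bibitem{schneider} P. Schneider, $p$-adic height pairings I and II, Invent. Math. 69 (1982) and 79 (1985).

\bibitem{venerucci} R. Venerucci, Exceptional zero formulae and a conjecture of Perrin-Riou, Invent. Math. 203 (2016).

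\bibitem{washington} L. C. Washington, Introduction to cyclotomic fields, 2nd ed., Grad. Texts in Math. 83, Springer, 1997.

\end{thebibliography}

\end{document}
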